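# Natural grids and quadrilaterals in point–line arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirzaei and Suk proved that $n$ points and $n$ lines with no natural $t\times t$ grid have $O(n^{4/3-\varepsilon})$ incidences, where $\varepsilon=\Omega(1/t^2)$. We obtain $\varepsilon=1/(9t-6)$, with a subpolynomial loss when $t=3$. This is optimal up to a factor $2+o(1)$ as $t\to\infty$. For arrangements with no $2\times2$ grid at all, we improve the upper bound $O(n^{5/4})$ to $O(n^{5/4}/\log^{1/4}n)$. This proves the $C_8$ case of a conjecture of Mirzaei, Suk and Verstraëte. We also raise the lower bound for that problem from $n^{9/8-o(1)}$ to $n^{8/7-o(1)}$.

## 1. Introduction

Let $P$ be a set of $m$ points and $\mathcal L$ a set of $n$ lines in $\mathbb R^2$, with $I$ incidences. An *$s\times t$ grid* consists of lines $a_1,\dots,a_s,b_1,\dots,b_t\in\mathcal L$ whose intersections $a_i\cap b_j$ are $st$ distinct points of $P$. The grid is *natural* if the convex hull of these points contains no intersection point of two of the $a_i$ or of two of the $b_j$. Put
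$$F_s(m,n)=m^{\frac{2s-2}{3s-2}}n^{\frac{2s-1}{3s-2}}+m+n,\qquad\text{so that}\qquad F_s(n,n)=\Theta\big(n^{\frac43-\frac1{9s-6}}\big).$$

### Previous results

The best earlier bounds that I know of are as follows.

* **Grids.** Mirzaei and Suk [MS] proved $I=O(F_t(m,n)+m^{1+1/(6t-3)})$ when there is no $t\times t$ grid. Balko and Frankl [BF] improved this to $O(F_t(m,n))$. Ködmön, Li and Zeng [KLZ] treated the complex plane.
* **Natural grids.** For $m=n$ and no natural $t\times t$ grid, [MS] gives $I=O(n^{4/3-\Omega(1/t^2)})$.
* **The case $t=2$.** A $2\times2$ grid is an 8-cycle in the incidence graph, and the bound $O(n^{5/4})$ holds for every $C_8$-free graph. Mirzaei and Suk asked whether it can be improved for points and lines. Mirzaei, Suk and Verstraëte [MSV, Conjecture 1.1 with $k=4$] conjectured $o(n^{5/4})$.
* **Lower bounds.** Suk and Tomon [SuT] obtained $n^{9/8-o(1)}$ incidences with no $2\times2$ grid, improving the bound $\Omega(n^{15/14})$ of [MS]. They also obtained $n^{4/3-O(1/t)}$ incidences with no $t\times t$ grid.

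### New results

**Theorem 1.** *Fix $t\ge s\ge3$, or $s=t=2$. If $(P,\mathcal L)$ has no natural $s\times t$ grid, then*
$$I=O(F_s(m,n))\quad\text{if }s\ne3,\qquad\qquad I\le e^{O(\sqrt{\log n})}F_3(m,n)\quad\text{if }s=3.$$

So for $t\neq3$, the number of incidences that was known to force some $t\times t$ grid already forces a natural one. For $m=n$ the saving in the exponent improves from $\Omega(1/t^2)$ to $1/(9t-6)$.

**Theorem 2.** *Fix $t\ge2$ and let $\omega=2+\min(m^2/n,\;n^3/m^2)$. If $(P,\mathcal L)$ has no $2\times t$ grid, then*
$$I=O\big(m^{1/2}n^{3/4}(\log\omega)^{-1/4}+m+n\big).$$
*In particular, $n$ points and $n$ lines with a $C_8$-free incidence graph have $O(n^{5/4}/\log^{1/4}n)$ incidences.*

**Theorem 3.** *There are $n$ points and $n$ lines with $\Omega(n^{8/7}/\log^{1/7}n)$ incidences whose incidence graph has girth at least $10$. In particular, they contain no $2\times2$ grid.*

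For $t\ge3$ we do not lower the exponent for ordinary $t\times t$ grids. The next statement makes the Suk–Tomon construction quantitative and limits how far Theorem 1 could be improved.

**Proposition 4.** *Let $t\ge s\ge2$ and $0<\alpha<\frac{(s-1)(t-1)}{3st-2s-2t+4}$. There are $n$ points and $n$ lines with $\Omega(n^{1+\alpha})$ incidences and no $s\times t$ grid.*

Letting $t\to\infty$ shows that, for $m=n$, the exponent in Theorem 1 is the best one that is independent of $t$. Taking $s=t$ shows that the optimal saving for natural $t\times t$ grids lies between $\frac1{9t-6}$ and $\frac{2t+1}{9t^2-12t+12}$.

Throughout, $C$, $c$ and implicit constants are positive, depend only on $s$ and $t$ (and on $\alpha$ in Proposition 4), and may change from line to line. After a rotation, no line of $\mathcal L$ is vertical.

## 2. Reducing Theorem 1 to a local statement

Put $\beta=2-1/s$. Lines are in *general position* if no two are parallel and no three are concurrent. A set of lines *straddles* a point $p$ unless all its lines pass strictly above $p$ or all pass strictly below $p$. We use three standard tools.

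**(P) Partition theorem** ([M], dual form). For an integer $2\le q\le n$, any $n$ lines can be split into parts of sizes in $[q,2q]$ with the following property. For each point $p$, at most $C\sqrt{n/q}$ parts straddle $p$ without having all their lines through $p$.

In general position, at most one part has all its lines through $p$.

**(C) Cutting lemma** [CF]. For a set $X$ of lines and $h\ge1$, the plane can be subdivided into at most $Ch^2$ possibly unbounded triangles, the interior of each meeting at most $|X|/h$ lines of $X$.

Assign each point $p$ to the triangle whose interior contains $p+(\epsilon,\epsilon^2)$ for all small $\epsilon>0$. This partitions the plane into disjoint convex *cells*. If $X$ is in general position, each cell meets at most $|X|/h+9$ lines of $X$.

**(S) Supersaturation.** If $\eta$ is sufficiently large, a bipartite graph with $N$ vertices in each class and $\eta N^\beta$ edges has at least $c\eta^{s^2}N^s$ copies of $K_{s,s}$. This is the Kővári–Sós–Turán count [KST], with convexity applied twice.

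A *crossing graph* is a graph whose vertices are lines, in which adjacent lines cross and each line meets its neighbours in distinct points. Each vertex then orders its neighbours from left to right. The graph is *separated* if it is bipartite with classes $A,B$, and every slope in $A$ is at most every slope in $B$. A complete bipartite subgraph with sides $U,V$ is *ordered* if all lines of $U$ induce the same order on $V$ and all lines of $V$ induce the same order on $U$.

**Side rule.** In a separated graph, let $u,u'$ be lines of one class that cross at $z$, and let $v$ be a common neighbour. Then $z\notin v$. Whether $v$ passes above or below $z$ determines

* whether $u\cap v$ and $u'\cap v$ are both to the left of $z$ or both to its right, and
* the order of $u,u'$ along $v$.

Opposite sides give opposite answers to both questions. Indeed, take $z$ as the origin, let $u,u'$ have slopes $a,a'$, and let $v$ be $y=bx+e$. The crossings have abscissae $e/(a-b)$ and $e/(a'-b)$, and the two denominators have a common sign that does not depend on $v$.

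**Lemma 5.** *An ordered complete bipartite subgraph of a separated graph, together with its crossing points, is a natural grid.*

*Proof.* Let the sides be $U,V$. If $u\cap v=u'\cap v'$ with, say, $v\ne v'$, then $u$ meets $v$ and $v'$ in the same point, which is excluded. So the crossing points are distinct.

Consider the first and the last line of $V$. All crossing points, and hence their convex hull, lie weakly below one of these two lines and weakly above the other. By the side rule, an intersection point of two lines of $U$ lies strictly above both or strictly below both. It is therefore outside the hull. The same argument applies with $U$ and $V$ exchanged. ∎

The main step is the following geometric version of the Kővári–Sós–Turán theorem. The side of size $s$ may lie in either class.

**Proposition 6.** *Let $s,t$ be as in Theorem 1. A separated graph on at most $N$ lines with no ordered $K_{s,t}$ has at most $\Lambda(N)N^\beta$ edges. Here $\Lambda(N)=C$ if $s\ne3$, and $\Lambda(N)=e^{C\sqrt{\log N}}$ if $s=3$.*

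*Proof of Theorem 1 from Proposition 6.* We localize as in [MS]. Let
$$q=\min\big(n,\lfloor(m^2/n)^{s/(3s-2)}\rfloor\big).$$
If $q<2$, then either $n=1$, or $m^2=O(n)$ and $I\le n+m^2=O(n)$. Otherwise apply (P) to $\mathcal L$.

For each part and each $p\in P$, take a maximum matching among the lines of the part through $p$. The union of these matchings is a crossing graph $H_i$ on the $i$th part. A point on $j\ge2$ lines of a part contributes at least $j/3$ edges. By (P), each point lies on exactly one line of at most $C\sqrt{n/q}$ parts. Hence
$$I\le Cm\sqrt{n/q}+3\sum_ie(H_i).$$

Sort a part by slope and halve it recursively. This decomposes $H_i$ into separated graphs, with at most $2^j$ graphs on $O(q/2^j)$ vertices at depth $j$. By Lemma 5, none contains an ordered $K_{s,t}$. Since $\beta>1$, Proposition 6 gives $e(H_i)\le C\Lambda(n)q^\beta$. Therefore
$$I\le Cm\sqrt{n/q}+C\Lambda(n)\,nq^{1-1/s}\le C\Lambda(n)F_s(m,n).$$
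For the last inequality, note that $q=n$ implies $m\ge n^\beta$. ∎

## 3. Proof of Proposition 6

For $s=t=2$ we use a theorem of Janzer, Janzer, Methuku and Tardos [JJMT]. It states that if $N$ linear orders on subsets of $N$ symbols have total length more than $CN^{3/2}$, then three symbols occur in the same order in two of them. So with more than $CN^{3/2}$ edges, some lines $u,u'$ meet three common neighbours in the same order. Two of these three lines order $u,u'$ in the same way, which gives an ordered $K_{2,2}$.

From now on $s\ge3$. We repeatedly replace one side of a copy of $K_{s,s}$ by lines that cross one another inside the region spanned by the copy. Alternating between the two sides confines the copies to smaller and smaller cells. The final cells have room for few copies, and we bound how many are lost in each step. This shows that there were few copies at the start.

### 3.1. Normalization and fans

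A small perturbation preserves the order of the neighbours along each line. So we may assume general position, with all slopes in $A$ smaller than all slopes in $B$.

Pass to a subgraph $G$ maximizing $\lambda=e(G)/|V(G)|^\beta$, and redefine $N=|V(G)|$. It suffices to show $\lambda\le\Lambda(N)$. Add isolated lines, keeping general position and separation, so that $|A|=|B|=N$.

Any $x$ vertices span at most $\lambda x^\beta$ edges. Let $X,Y$ lie in opposite classes, with $|X|\le10\delta$ and $\delta\ge1$. Splitting $Y$ into blocks of size at most $\lceil\delta\rceil$ gives
$$e(X,Y)\le C\lambda\,\delta^{1-1/s}(|Y|+\delta).\tag{1}$$

For a line $u$ and a set $V$ in the opposite class, let $u_V$ be the shortest segment of $u$ containing its crossings with $V$. A *fan over $V$* is a set of common neighbours of $V$ in which any two lines $u,u'$ cross at a point of $u_V\cap u'_V$ that is straddled by $V$.

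**Lemma 7.** *If $|V|=s$, every set of common neighbours of $V$ can be partitioned into at most $s!\,t$ fans.*

*Proof.* Group the lines by the order they induce on $V$. Within a group, write $u\prec u'$ if $u$ precedes $u'$ along every line of $V$. A chain of $t$ lines would give an ordered $K_{s,t}$. By the dual of Dilworth's theorem, each group therefore splits into fewer than $t$ antichains. (Dilworth's theorem is used similarly in [MS] and [JJMT].)

If $u,u'$ are incomparable, some $v,v'\in V$ order them oppositely. By the side rule, $u\cap u'$ is above one of $v,v'$ and below the other. Also by the side rule, on each of $u,u'$ this point lies between the crossings with $v$ and $v'$. So every antichain is a fan. ∎

### 3.2. Bundles and cells

Let $D$ be a large constant, chosen at the end. All constants $C$, $c$, $O(1)$ below are independent of $D$. Put
$$\theta=D^4\quad(s\ge4),\qquad\theta=D^{3+\sqrt{\ln N}}\quad(s=3),\qquad\rho=\theta^{1-3/s}.$$
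We will prove $\lambda\le\theta^{O(1)}$, which gives the proposition. Define
$$\mu_k=N\theta^{-2k},\qquad h_k=\theta^{k-3s},\qquad\delta_k=\mu_k/h_k=N\theta^{3s-3k},\qquad k_0=3s+2.$$
Let $K$ be the largest integer with $\delta_{K+1}\ge1$, so that $\delta_K<\theta^6$. If $K<k_0$, then $\lambda\le N\le\theta^{O(1)}$ and we are done. So assume $K\ge k_0$. We have
$$\rho^{-k}\le\theta D^{-k}\qquad(0\le k\le K).\tag{2}$$
For $s\ge4$ this holds because $\rho\ge D$. For $s=3$ it holds because $\rho=1$ and $K\le3+\ln N/(3\ln\theta)\le3+\sqrt{\ln N}$.

The *level-0 bundles* are $A$ and $B$. For $k\le K$, partition each level-$k$ bundle into level-$(k+1)$ bundles by (P), with $q=\lfloor\mu_{k+1}/2\rfloor$. This is possible because $\mu_{K+1}\ge h_{K+1}\ge4$. The bundles have the following properties.

* Level-$k$ bundles have sizes in $[\mu_k/4,\mu_k]$.
* At most $C\theta$ children of a bundle straddle a given point.
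* At most $(C\theta)^k$ level-$k$ bundles of each class straddle a given point, since the parent of a straddling bundle also straddles the point.

For each level-$k$ bundle $X$ with $k_0\le k\le K$, apply (C) with $h=h_k$. This gives a partition $\Xi(X)$ of the plane into convex cells, each met by at most $10\delta_k$ lines of $X$. Let $T_k$ be the number of pairs $(X,\Delta)$ with $X$ of level $k$ and $\Delta\in\Xi(X)$. Then $T_k\le C\theta^{2k}h_k^2$, so
$$T_k\delta_k\le CNh_k.\tag{3}$$

### 3.3. Deleting edges near cell boundaries

Let $k_0\le k<K$. Take a level-$k$ bundle $X$, a cell $\Delta\in\Xi(X)$, and a line $v$ of the opposite class. The points of $v$ straddled by $X$ form the segment $v_X$. Call $(v,X,\Delta)$ *bad* if the interval $v_X\cap\Delta$ meets more than one cell of $\Xi(Y)$, where $Y$ is the level-$(k+1)$ bundle containing $v$.

For every bad triple, delete all edges $uv$ with $u\in X$ and $u\cap v\in\Delta$. Let $G'$ be the remaining graph.

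**Lemma 8.** *If $D$ is large enough, then $e(G')\ge e(G)/2$.*

*Proof.* Fix $k$. The cells of $\Xi(Y)$ divide each $v\in Y$ into intervals. Call their endpoints the *break points* of $v$. By (3), the total number of break points on all lines is at most $10\delta_{k+1}T_{k+1}\le CNh_{k+1}$.

If $(v,X,\Delta)$ is bad, then $v_X\cap\Delta$ contains a break point of $v$. Given this break point, there are at most $(C\theta)^k$ choices of $X$, and then $\Delta$ is determined. So there are at most $CNh_{k+1}(C\theta)^k$ bad triples.

For each $(X,\Delta)$, apply (1) to the lines of $X$ meeting $\Delta$ and the lines $v$ for which $(v,X,\Delta)$ is bad. Summing and using (3), the number of edges deleted at level $k$ is at most
$$C^k\lambda\,\delta_k^{1-1/s}Nh_{k+1}\theta^k=C^k\theta^{-2}\rho^{-k}\lambda N^\beta.$$
By (2) this is at most $(C/D)^ke(G)$. For large $D$, the sum over $k\ge k_0$ is at most $e(G)/2$. ∎

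### 3.4. The descent

Let $k_0\le k\le K$. A *$k$-pair* $(X,V)$ consists of a level-$k$ bundle $X$ and a set $V$ of $s$ lines inside one level-$(k+1)$ bundle of the opposite class. Put
$$\Gamma(X,V)=\{u\in X:\ u\text{ is adjacent in }G'\text{ to all of }V,\text{ and }u_V\text{ lies in one cell of }\Xi(X)\}.$$
Let $\mathcal A_{k_0}$ be the set of all $k_0$-pairs. For $k>k_0$, let $\mathcal A_k$ be the set of $k$-pairs $(X,V)$ such that

1. $X$ straddles the crossing of any two lines of $V$, and
2. all lines of $V$ meet a common cell of $\Xi(W)$, where $W$ is the level-$(k-1)$ bundle containing $V$.

Define
$$g_k=\sum_{(X,V)\in\mathcal A_k}\binom{|\Gamma(X,V)|}{s},\qquad w_k=N^s\theta^{-2(s-1)k}.$$

We first bound $|\mathcal A_k|$. For $k>k_0$, choose $V$ using condition 2, and then $X$ using condition 1. By (3),
$$|\mathcal A_k|\le T_{k-1}(10\delta_{k-1})^s(C\theta)^k\le\theta^{O(1)}C^kN^s\theta^{2k-3(s-1)k}=\theta^{O(1)}C^k\rho^{-sk}w_k.$$
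The final bound also holds for $k=k_0$, because $k_0=O(1)$ and $|\mathcal A_{k_0}|\le\theta^{O(1)}N^s$. Since $\rho\ge1$, inequality (2) gives
$$|\mathcal A_k|\le\theta^{O(1)}(C/D)^kw_k.\tag{4}$$

By Lemma 7, each $\Gamma(X,V)$ splits into at most $s!\,t$ fans. The segments $u_V$ of a fan intersect pairwise, and each lies in one cell of $\Xi(X)$. Hence **all segments of a fan lie in the same cell**. In particular $|\Gamma(X,V)|\le C\delta_k$. As $\delta_K<\theta^6$, we obtain
$$g_K\le\theta^{O(1)}|\mathcal A_K|.\tag{5}$$

**Lemma 9.** *There is a constant $c_0=c_0(s,t)>0$ such that, for $k_0\le k<K$,*
$$g_{k+1}\ge c_0\theta^{-2(s-1)}g_k-C\theta^2|\mathcal A_k|.$$

*Proof.* Fix $(X,V)\in\mathcal A_k$. Take one of the fans of $\Gamma(X,V)$, and let $\Delta$ be its cell.

We claim that the fan meets at most $C\theta^2$ bundles of level $k+2$. Fix $v\in V$. Its crossings with the fan span a segment $[p,p']\subset\Delta$. At most $C\theta^2$ level-$(k+2)$ bundles inside $X$ straddle $p$ or $p'$. Any other such bundle containing a line of the fan has $p$ strictly on one side of all its lines and $p'$ strictly on the other. All its lines therefore meet $\Delta$. The number of these bundles is at most
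$$\frac{10\delta_k}{\mu_{k+2}/4}=\frac{40\theta^4}{h_k}\le40\theta^2.$$
This proves the claim.

Thus $\Gamma(X,V)$ splits into at most $C\theta^2$ pieces, each a fan inside one level-$(k+2)$ bundle. By $\binom ys\ge(y/s)^s-1$ and convexity, the number of $s$-sets $U$ lying in a single piece is at least
$$c_0\theta^{-2(s-1)}|\Gamma(X,V)|^s-C\theta^2.$$

Take such a set $U$, let $\Delta$ be the cell of its fan, and let $Y$ be the level-$(k+1)$ bundle containing $V$. Then $(Y,U)\in\mathcal A_{k+1}$. Condition 1 holds because $U$ is a fan over $V\subset Y$. Condition 2 holds with $W=X$ and the cell $\Delta$.

Moreover $V\subset\Gamma(Y,U)$. Indeed, for $v\in V$ we have $v_U\subset v_X\cap\Delta$. The edges from $v$ to $U$ belong to $G'$, so $(v,X,\Delta)$ is not bad. Hence $v_U$ lies in one cell of $\Xi(Y)$.

So each pair $(U,V)$ obtained in this way contributes $1$ to $g_{k+1}$. Since $(U,V)$ determines $(X,V)$, summing over $\mathcal A_k$ proves the lemma. ∎

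Put $x_k=g_k/(c_0^kw_k)$. Fix $D$ large enough for Lemma 8, and so that $C/D\le c_0/2$ in (4). Lemma 9, (4) and (5) give
$$x_{k+1}\ge x_k-\theta^{O(1)}2^{-k},\qquad x_K\le\theta^{O(1)}.$$
Hence $x_{k_0}\le\theta^{O(1)}$, and so
$$g_{k_0}\le\theta^{O(1)}N^s.\tag{6}$$

Finally, colour each edge $uv$ of $G'$, with $u\in A$, by three data: the level-$k_0$ bundle $X$ of $u$, the level-$(k_0+1)$ bundle of $v$, and the cell of $\Xi(X)$ containing $u\cap v$. There are at most $\theta^{O(1)}$ colours. By Lemma 8, some colour has at least $\lambda\theta^{-O(1)}N^\beta$ edges. Cells are convex, so every monochromatic $K_{s,s}$ is counted by $g_{k_0}$. Comparing (S) with (6) gives $\lambda\le\theta^{O(1)}$. This proves Proposition 6, and with it Theorem 1. ∎

## 4. Proof of Theorem 2

By duality, we have a set $Q$ of $n$ points and a set $\mathcal M$ of $m$ lines, with $I$ incidences, that avoid the following configuration:

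$(*)$ distinct points $x,x',z_1,\dots,z_t\in Q$ such that the $2t$ lines $xz_j$, $x'z_j$ are distinct members of $\mathcal M$.

Put $k=I/m$, $r=I/n$ and $w=\min(k,r)$. We may assume that $w$ exceeds a large constant, since otherwise $I=O(m+n)$. We will prove
$$k^2r^2\log w\le Cn,\qquad\text{that is,}\qquad I^4\log w\le Cm^2n^3.\tag{7}$$
This suffices: if $I\ge m^{1/2}n^{3/4}(\log\omega)^{-1/4}$, then $w^4\ge(\omega-2)/\log\omega$, so $\log w\ge c\log\omega$.

We count paths $x,z,x'$ in which $x$ and $x'$ are close together, while $z$ may be far from both. Each of about $\log w$ distance scales contributes equally to this count.

### 4.1. Light paths

Two points of $Q$ are *neighbours* if they span a line of $\mathcal M$. A line $\ell\in\mathcal M$ is *heavy* for a point $x\in Q\setminus\ell$ if it contains more than $t$ neighbours of $x$. A noncollinear triple $(x,z,x')$ is a *light path* if $xz,x'z\in\mathcal M$, the line $xz$ is not heavy for $x'$, and the line $x'z$ is not heavy for $x$. Similar distinctions are used in Turán problems for subdivisions [CJL].

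**Lemma 10.**

(a) *For distinct $x,z\in Q$, fewer than $t$ lines through $z$ are heavy for $x$.*

(b) *For distinct $x,x'\in Q$, there are at most $2t^2$ light paths $(x,z,x')$.*

*Proof.* (a) Suppose there are $t$ such lines. Each contains at least $t$ neighbours of $x$ other than $z$, and these lie on different lines through $x$. Greedily choose one such neighbour on each heavy line, so that the $t$ lines joining them to $x$ are distinct. Together with $x$ and $z$, they form $(*)$.

(b) Otherwise choose middle points $z_1,\dots,z_t$ of light paths greedily, each avoiding the lines $xz_i$ and $x'z_i$ already used. These lines are not heavy for the opposite endpoint, so each choice excludes at most $2t$ candidates. The result is $(*)$. ∎

### 4.2. Nested partitions

Choose an integer $J$ with $kw^{1/4}\le2^J<2kw^{1/4}$. The Szemerédi–Trotter theorem [SzT] states that $I=O((mn)^{2/3}+m+n)$. As $w$ is large, it gives $k^2r\le Cn$. Hence $4^J\le4k^2\sqrt r\le n$.

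We use the polynomial ham sandwich theorem as in Guth and Katz [GK]. For any $2^j$ finite planar sets, there is a nonzero polynomial of degree $O(2^{j/2})$ that is positive on at most half of each set and negative on at most half of each set.

Starting from $Q$, apply this $2J$ times. In each round, split every class according to the sign of the polynomial, distributing its zeros so that the halves are as equal as possible. Let $\mathcal Q_i$ be the partition after $2i$ rounds. It has $4^i$ classes, each of size at most $2n/4^i$. Call the classes of $\mathcal Q_J$ *fine*.

The product of the first $2i$ polynomials has degree $O(2^i)$. Call a line *regular* if it is not contained in the zero set of the product of all $2J$ polynomials. The zeros of the first $2i$ polynomials divide a regular line into $O(2^i)$ points and open intervals. So a regular line meets at most $C_02^i$ classes of $\mathcal Q_i$, where $C_0\ge1$ is absolute.

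There are $O(2^J)$ nonregular lines. They account for at most $n+O(4^J)\le I/4$ incidences.

Let $W$ be the number of pairs $(\ell,S)$ in which $\ell\in\mathcal M$ is regular and $S$ is a fine class meeting $\ell$.

### 4.3. The case $W\le I/2$

For each such pair, take a maximum matching on $\ell\cap S$. The union of these matchings has at least $(3I/4-W)/2\ge I/8$ edges, and its edges on any one line are disjoint.

This graph is $K_{2,t}$-free. Indeed, if two edges of a copy lay on one line, they would be disjoint edges $xz_i$ and $x'z_j$. The edge $xz_j$ would then lie on that line too, which is impossible. So a copy would form $(*)$.

Applying the Kővári–Sós–Turán theorem in each fine class gives $I\le C4^J(n/4^J)^{3/2}$. Thus $r^24^J\le Cn$, so $k^2r^2w^{1/2}\le Cn$. This implies (7).

### 4.4. The case $W>I/2$

For a fine class $S$ and a point $z\in Q\setminus S$, let $d(z,S)$ be the number of lines of $\mathcal M$ through $z$ that meet $S$. Put $f=\max(d-2t,0)$.

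Choose one point of $S$ on each of these $d=d(z,S)$ lines. By Lemma 10(a), at least $d(d-1)-2(t-1)d$ ordered pairs $(x,x')$ of chosen points form light paths $(x,z,x')$. So there are at least $f(z,S)^2$ light paths with middle point $z$ and both ends in $S$. Lemma 10(b) gives
$$\sum_{(z,S)}f^2\le2t^2\sum_S|S|^2\le Cn^24^{-J}.\tag{8}$$

Let $\mathcal I$ be the set of integers $i$ with
$$128tC_0\,kw^{-1/2}\le2^i\le k/(4C_0).$$
Then $\mathcal I\subset[0,J]$ and $|\mathcal I|\ge c\log w$. For $i\in\mathcal I$, let $R_i$ be the set of pairs $(z,S)$ as above for which $z$ and $S$ lie in the same class of $\mathcal Q_i$. Then $|R_i|\le n4^{J-i}$.

For a regular line $\ell\in\mathcal M$ and $T\in\mathcal Q_i$, let $y_{\ell,T}$ be the number of fine classes inside $T$ that meet $\ell$. These numbers sum to $W$, and at most $C_0m2^i$ of them are nonzero. By Cauchy–Schwarz and the upper bound on $2^i$,
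$$\sum_{R_i}d\ \ge\ \sum_{\ell,T}y_{\ell,T}(y_{\ell,T}-1)\ \ge\ \frac{W^2}{C_0m2^i}-W\ \ge\ \frac{W^2}{2C_0m2^i}\ \ge\ \frac{nrk}{8C_02^i}.$$
By the lower bound on $2^i$ and the inequality $r\ge w$,
$$2t|R_i|\le8tnk^2w^{1/2}4^{-i}\le\frac{nrk}{16C_02^i}.$$
Therefore $\sum_{R_i}f\ge c\,nrk\,2^{-i}$ for every $i\in\mathcal I$.

Let $\varphi=\sum_{i\in\mathcal I}2^i\mathbf 1_{R_i}$. Then $\sum f\varphi\ge c|\mathcal I|nrk$. A sum of distinct powers of two is at most twice its largest term, so
$$\sum\varphi^2\le4\sum_{i\in\mathcal I}4^i|R_i|\le4|\mathcal I|n4^J.$$
By Cauchy–Schwarz, $\sum f^2\ge c|\mathcal I|\,nr^2k^24^{-J}$. Comparing this with (8) proves (7), and hence Theorem 2. ∎

## 5. Proof of Theorem 3

As in [MSV], we construct lines in a higher-dimensional space and project them. Our lines come from cosets in the Heisenberg group, which is $\mathbb Z^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy'-yx').$$
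For $g=(1,a,b)$ and $u\in\mathbb Z$,
$$(x,y,z)g^u=\big(x+u,\ y+ua,\ z+u(b+xa-y)\big).$$
So each left coset of $\langle g\rangle$ is the set of integer points of a line in $\mathbb R^3$.

Let $d$ be a large integer, and put $H=\lceil C_1d^{3/2}\sqrt{\log d}\,\rceil$ for a large constant $C_1$. A *short relation* is an identity $g_1^{u_1}\cdots g_l^{u_l}=1$ with $l\in\{3,4\}$, $0<|u_i|<d$, and cyclically consecutive $g_i$ distinct. For $g_i=(1,a_i,b_i)$, the identity says
$$\sum u_i=0,\qquad\sum u_ia_i=0,\qquad\sum u_ib_i+\sum_{i<j}u_iu_j(a_j-a_i)=0.\tag{9}$$

**Lemma 11.** *There is a set $S$ of $d$ elements $(1,a,b)$, with $a\in[H]$ and $b\in[dH]$, that have distinct values of $a$ and satisfy no short relation.*

*Proof.* We begin with an estimate. Let $2\le l\le4$, and let $e\in\mathbb Z^l$ be a nonzero multiple of a primitive vector of maximum norm $R\le M$. If $\xi$ is uniform in $[M]^l$, then for every integer $y$,
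$$\Pr(e\cdot\xi=y)\le\frac8{RM}.\tag{10}$$
To see this, we may assume that $e$ is primitive and $|e_l|=R$. Then $e_1,\dots,e_{l-1}$ generate $\mathbb Z/R\mathbb Z$. So exactly $R^{l-2}$ residue vectors of $(\xi_1,\dots,\xi_{l-1})$ satisfy the equation modulo $R$, and each has probability at most $(2/R)^{l-1}$. Given these coordinates, at most one value of $\xi_l$ works. This proves (10).

Now sample $2d$ elements independently and uniformly. The expected number of pairs with equal $a$ is $O(d^2/H)$.

Consider a potential short relation involving three or four different samples. Collect the coefficients of repeated samples into a vector $e$. It is nonzero, has coordinate sum zero, and has norm at most $2d\le H$. Apply (10) first to the $a$'s, and then, given the $a$'s, to the $b$'s. The relation holds with probability at most $64/(R^2dH^2)$, where $R$ is the norm of the primitive vector parallel to $e$.

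* *Four different samples.* There are $O(R^2)$ primitive vectors of sum zero and norm $R$, each with $O(d/R)$ relevant multiples. Summing over $R$, a given quadruple satisfies a relation with probability $O(\log d/H^2)$.
* *Three different samples.* There are $O(R)$ such primitive vectors, each with $O(d/R)$ relevant multiples, and each $e$ arises from $O(d)$ potential relations. A given triple satisfies a relation with probability $O(d/H^2)$.

A short relation involving only two elements has $g_1=g_3$ and $g_2=g_4$. If $a_1\ne a_2$, then (9) forces $u_3=-u_1$, $u_4=-u_2$ and $2u_1u_2(a_2-a_1)=0$, which is impossible.

The expected number of offending pairs, triples and quadruples is thus $O(d^2/H+d^4\log d/H^2)$. This is at most $d$ when $C_1$ is large. Fix an outcome with at most $d$ of them, delete one sample from each, and keep $d$ of the remaining samples. ∎

Take the integer points with
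$$0\le x<d,\qquad|y|\le2dH,\qquad|z|\le3d^2H.$$
Take the lines through the cosets $(0,y,z)\langle g\rangle$ with $g\in S$, $|y|\le dH$ and $|z|\le d^2H$. These lines are distinct, and each contains exactly $d$ of the points. The numbers of points and of lines are both $\Theta(d^4H^2)=\Theta(d^7\log d)$.

Two of these lines through one of the points have different generators. So a cycle of length $6$ or $8$ in the incidence graph would give a short relation. There are no 4-cycles, so the girth is at least $10$. A generic projection to the plane preserves the incidence graph.

Choose $d$ as large as possible subject to having at most $n$ points and at most $n$ lines, and pad with generic points and lines. The number of incidences is $\Omega(nd)=\Omega(n^{8/7}/\log^{1/7}n)$. ∎

## 6. Proof of Proposition 4

We follow Suk and Tomon [SuT] and work in the dual. Let $d=\lfloor n^\alpha\rfloor$ and $M=\lfloor n^{1-2\alpha}\rfloor$. Since $\alpha<1/3$, we have $d\le M$. Take the points $[d]\times[2dM]$ and the lines $y=ax+b$ with $a\in[M]$ and $b\in[dM]$. Each line contains $d$ of the points.

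Consider two points with difference $(\xi,\eta)$ and a common neighbour not collinear with them. Suppose it is joined to them by lines of slopes $a,a'$, and lies at offset $(x,ax)$ from the first. Then
$$(a'-a)(x-\xi)=a\xi-\eta\ne0.$$
For each $a$, the divisor bound leaves $n^{o(1)}$ choices of $x$. So there are at most $Mn^{o(1)}$ such common neighbours.

A dual grid consists of points $x_1,\dots,x_s,z_1,\dots,z_t$ joined by $st$ distinct lines $x_iz_j$. Choose $x_1,x_2$, then the $z_j$ as their common neighbours, and then the remaining $x_i$ as common neighbours of $z_1,z_2$. This shows that there are at most $n^{2+o(1)}M^{s+t-2}$ dual grids.

Keep each line independently with probability $d/M$. With high probability $\Theta(n)$ lines remain. The expected number of surviving dual grids is at most
$$n^{2+(1-2\alpha)(s+t-2)-(1-3\alpha)st+o(1)},$$
which is $o(n)$ by the assumption on $\alpha$. Delete one line from each. This leaves $\Theta(n)$ points, $\Theta(n)$ lines and $\Omega(nd)$ incidences. Adjusting $n$ by a constant factor, padding and dualizing completes the proof. ∎

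## References

[BF] M. Balko and N. Frankl, *On forbidden configurations in point-line incidence graphs*, arXiv:2409.00954.

[CF] B. Chazelle and J. Friedman, *A deterministic view of random sampling and its use in geometry*, Combinatorica 10 (1990).

[CJL] D. Conlon, O. Janzer and J. Lee, *More on the extremal number of subdivisions*, Combinatorica 41 (2021).

[GK] L. Guth and N. H. Katz, *On the Erdős distinct distances problem in the plane*, Ann. of Math. 181 (2015).

[JJMT] B. Janzer, O. Janzer, A. Methuku and G. Tardos, *Tight bounds for intersection-reverse sequences, edge-ordered graphs and applications*, arXiv:2411.07188.

[KLZ] L. Ködmön, A. Li and J. Zeng, *Unbalanced Zarankiewicz problem for bipartite subdivisions with applications to incidence geometry*, arXiv:2412.10204.

[KST] T. Kővári, V. T. Sós and P. Turán, *On a problem of K. Zarankiewicz*, Colloq. Math. 3 (1954).

[M] J. Matoušek, *Efficient partition trees*, Discrete Comput. Geom. 8 (1992).

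[MS] M. Mirzaei and A. Suk, *On grids in point-line arrangements in the plane*, arXiv:1812.11162.

[MSV] M. Mirzaei, A. Suk and J. Verstraëte, *Constructions of point-line arrangements in the plane with large girth*, arXiv:1911.11713.

[SuT] A. Suk and I. Tomon, *Hasse diagrams with large chromatic number*, arXiv:2001.09901.

[SzT] E. Szemerédi and W. T. Trotter, *Extremal problems in discrete geometry*, Combinatorica 3 (1983).
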